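# Sample-to-sample statistics of photonic excess noise and wave localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the disorder statistics of the Fano factor $\mathcal F$ of coherent radiation transmitted by an absorbing waveguide. Every cumulant of $\mathcal F$ is shown to be unchanged by the onset of localization, to all orders in the ratio $\epsilon$ of absorption length to localization length. The leading terms of all cumulants follow from one elementary function. In particular, $\langle\mathcal F\rangle\simeq1+(\frac32-\frac9{16}\epsilon)f$ and ${\rm var}\,\mathcal F\simeq\frac3{16}\epsilon f^2$, with $f$ the Bose-Einstein function. If instead the localization length is much the shorter of the two, localization restores Poisson noise, and we obtain the law by which the excess vanishes.

An absorbing medium at nonzero temperature emits thermal photons, which beat with a transmitted laser beam. The noise power $P$ of the photocurrent then exceeds its mean $\bar I$ by an amount proportional to the Bose-Einstein function $f$. Patra and Beenakker [1] expressed the Fano factor $\mathcal F=P/\bar I$ through the scattering matrix. For a diffusive waveguide whose length $L$ is large compared with the absorption length $\xi_{\rm a}$, they found $\mathcal F=1+\frac32f$.

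Beyond the localization length $\xi$, both $P$ and $\bar I$ differ greatly from one sample to the next. Brouwer's moment equations [2] imply that $\langle P\rangle/\langle\bar I\rangle$ keeps its diffusive value [3]. Beenakker, Patra, and Brouwer [4] found the same for $\langle\mathcal F\rangle$, to zeroth order in $\xi_{\rm a}/\xi$. Their simulations showed a mean somewhat below $1+\frac32f$ and a variance that decreases with the number of modes. To our knowledge, neither has been calculated.

For electrons, localization drives the Fano factor from $1/3$ to the Poisson value 1 (see the discussion in Refs. [3,4]). We show that for photons the outcome is decided by $\xi_{\rm a}/\xi$. When this ratio is small, no cumulant of $\mathcal F$ depends on $L/\xi$ at any order in $\xi_{\rm a}/\xi$, and we find the leading term of every cumulant. When it is large, localized photons acquire Poisson statistics, as electrons do.

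We first specify the model and state the results. The waveguide has $N$ modes, mean free path $l$, and ballistic absorption length $l_{\rm a}$, so that $\xi=(N+1)l$ and $\xi_{\rm a}=(ll_{\rm a}/2)^{1/2}$. Let $t$ be the transmission matrix, $\psi$ its column for the illuminated mode, and $r=r^{\rm T}$ the reflection matrix on the detector side. Put $R=rr^\dagger$ and $Q=1-R$. For coherent input and an ideal narrow-band detector [1],

$$
\mathcal F=1+2f\mathcal A,\qquad \mathcal A=\frac{\psi^\dagger(Q-tt^\dagger)\psi}{\psi^\dagger\psi}. \tag{1}
$$

We use the isotropic thin-slice model of Refs. [2,4]. With $x=L/\xi$ and $a=\xi/l_{\rm a}$, its Itô form is

$$
dr=-dB^\dagger+r\,dB\,r-(N+1+a)r\,dx,\qquad
dt=\left[r\,dB-\tfrac12(N+1+a)dx\right]t, \tag{2}
$$

starting from $r=0$, $t=1$. The complex symmetric noise satisfies $dB_{kl}dB^*_{mn}=(\delta_{km}\delta_{ln}+\delta_{kn}\delta_{lm})dx$ and $dB_{kl}dB_{mn}=0$. We have removed a unitary rotation of the outgoing modes, which affects neither $\mathcal A$ nor the statistics of later slices. The natural parameters are

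$$
\epsilon=(a^2+2aN)^{-1/2},\qquad \eta=a\epsilon,\qquad \gamma=\tfrac14(1-\eta^2). \tag{3}
$$

In the regime $l\ll\xi_{\rm a}\ll\xi$ of Ref. [4] one has $\epsilon\simeq\xi_{\rm a}/\xi$, $\eta\to0$, and $\gamma\to\frac14$. We allow any $N\ge1$ and $a>0$.

The first result concerns the $k$-th cumulant $\langle\!\langle\mathcal A^k\rangle\!\rangle$ over the disorder. There are polynomials $\kappa_{kj}(\gamma)$, and for each $K\geq k$ a constant $M$ depending only on $k$ and $K$, such that

$$
\Big|\langle\!\langle\mathcal A^k\rangle\!\rangle-\sum_{j=k-1}^{K-1}\kappa_{kj}(\gamma)\,\epsilon^j\Big|\le M\epsilon^K
\quad\text{if }\ \epsilon\le\tfrac12,\ \ L\ge M\epsilon\xi\ln(1/\epsilon). \tag{4}
$$

For small $\epsilon$ this range of lengths begins in the diffusive regime and extends to infinity.

The second result gives the leading coefficients. Their generating function $\sum_k\kappa_{k,k-1}\vartheta^k/k!$ is the Legendre transform, near $\vartheta=0$, of a function $J(A)$. It is given for all $\eta$ by Eq. (27), and for $\eta\to0$ it reduces to

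$$
J(A)=2\left[1+\frac{2}{\sqrt{1-A}-(1-A)}\right]^{1/2}-6. \tag{5}
$$

The third result holds for all $N$ and $a$, and is informative for $aN\ll1$. With $E_1$ the exponential integral,

$$
\limsup_{L\to\infty}\left|\langle\mathcal A\rangle-aN\,e^{aN}E_1(aN)\right|\le3aN. \tag{6}
$$

The derivation starts from a closed set of exact equations. We use $dB\,\Xi\,dB^\dagger=dB^\dagger\Xi\,dB=({\rm tr}\,\Xi+\Xi^{\rm T})dx$ for any matrix $\Xi$, together with $rR^{\rm T}=Rr$. With $dZ=r\,dB$ and $dW=dZ-\frac12(N+1)dx$, Eq. (2) gives

$$
dQ=dW\,Q+Q\,dW^\dagger+dW\,Q\,dW^\dagger+2aR\,dx. \tag{7}
$$

The matrix $tt^\dagger$ obeys the same equation with $2aR$ replaced by $-a\,tt^\dagger$. Hence $Q-tt^\dagger$ evolves by a congruence plus a positive source. Since $t$ is invertible, $0<tt^\dagger\le Q\le1$.

Let $\mathcal L$ denote the drift per unit $x$, and put $w(z)=z(z-1)$. The inverse $X=Q^{-1}$ has noise $-X\,dZ-dZ^\dagger X$ and drift

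$$
\mathcal LX=-2aw(X)+(N+2)X+{\rm tr}\,X-N-1 .
$$

For small real $z$, define $G=(X-z)^{-1}$ and $Y=1+zG=(1-zQ)^{-1}$. Then $G$ has noise $Y\,dZ\,G+G\,dZ^\dagger Y$ and drift

$$
\mathcal LG=(2a+{\rm tr}\,G)(1+w'G+wG^2)-NG+(w'+w\,{\rm tr}\,G)G^2+2wG^3, \tag{8}
$$

where $w=w(z)$ and the prime denotes a derivative. We need three generating functions,

$$
U(z)=a+{\rm tr}\,G,\qquad S(z)=\psi^\dagger Y\psi,\qquad V(z)=\psi^{\rm T}r^\dagger Y\psi .
$$

A subscript $p$ denotes the coefficient of $z^p$. Thus $U_0=a+\rho_1$ and $U_p=\rho_{p+1}$ for $p\ge1$, with $\rho_p={\rm tr}\,Q^p$. The Itô product rule gives

$$
\begin{aligned}
\mathcal LS&=\psi^\dagger\left[z\mathcal LG-(N+1+a)Y+(2Y-1)({\rm tr}\,RY+RY)\right]\psi,\\
\mathcal LV&=\psi^{\rm T}r^\dagger\left[z\mathcal LG-2(N+1+a)Y-z({\rm tr}\,G+G)Y+(3Y-1)({\rm tr}\,RY+RY)\right]\psi .
\end{aligned}
$$

We insert Eq. (8) and use $RY=1+(z-1)G$, $G'=G^2$, $Y'=GY$. The result is

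$$
\begin{aligned}
\mathcal LU&=2aN+[w(U^2-a^2+U')]',\\
\mathcal LS&=U(w'S+2wS')+(wS')',\\
\mathcal LV&=2U[(z-1)V+wV']+(wV')'-V'.
\end{aligned} \tag{9}
$$

The noise terms are

$$
\begin{aligned}
U:&\quad 2\,{\rm Re}\,{\rm tr}\,(GYr\,dB),\\
S:&\quad 2\,{\rm Re}\,(Y\psi)^\dagger r\,dB\,Y\psi,\\
V:&\quad (2RY\psi-\psi)^{\rm T}dB\,\psi+w(G\psi)^{\rm T}dB\,G\psi+(r^\dagger Y\psi)^{\rm T}dB^\dagger r^\dagger Y\psi .
\end{aligned} \tag{10}
$$

Their Taylor coefficients involve only the vectors $Q^j\psi$, $Q^jr\psi^*$, their conjugates, and the matrices $Q^jr$. Noise covariances among the $S_p,V_p,V_p^*$ are therefore quadratic forms in these same variables. Their covariances with a $U_p$ are linear in them. The covariance of two $U_p$ is linear in $U_1,U_2,\ldots$

Now introduce $u=\epsilon U$, $A=S/S_0$, and $c=V/S_0$. The coefficient $A_1$ equals $\mathcal A$ without the term $tt^\dagger$. From Eqs. (9) and (10),

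$$
\mathcal LA_1=2(a+\rho_1)(1-A_1)-\rho_2-2A_2+A_1^2-4\,{\rm Re}\,c_0c_1^*+2A_1|c_0|^2 . \tag{11}
$$

The average of this equation is exactly Eq. (6) of Ref. [4], where $C_1=1-A_1$ and $C_2=1-2A_1+A_2$.

We list the variables in the order $u_0,c_0,c_0^*,u_1,A_1,c_1,c_1^*,u_2,A_2,\ldots$ and call them $v_i$. In the rescaled length $\tau=x/\epsilon$, their generator is

$$
\sum_i(b_i+\epsilon\tilde b_i)\,\partial_i+\frac\epsilon2\sum_{ij}D_{ij}\,\partial_i\partial_j . \tag{12}
$$

Each coefficient is a polynomial in $\gamma$, $\epsilon$, and finitely many $v_i$, with no other dependence on $N$ or $a$. Moreover, $D_{ij}$ contains a factor $\epsilon$ whenever $v_i$ or $v_j$ is one of the $u_p$. The leading drifts are generated by

$$
b_u=1-2\eta^2z+(wu^2)',\quad b_A=u(w'A+2wA')+u_0A,\quad b_c=2u[(z-1)c+wc']+u_0c. \tag{13}
$$

They vanish at

$$
\bar u=\sigma(z)\equiv\sqrt{\frac{1-\eta^2z}{1-z}},\qquad \bar A=\frac{\sigma-1}{2\gamma z},\qquad \bar c=0, \tag{14}
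$$

as one checks using $2w\sigma\sigma'=1-\sigma^2$. The first coefficients are

$$
\begin{gathered}
\bar A_1=1-\gamma,\qquad \bar A_2=1-2\gamma+2\gamma^2,\qquad \bar A_3=1-3\gamma+6\gamma^2-5\gamma^3,\\
\bar A_4=1-4\gamma+12\gamma^2-20\gamma^3+14\gamma^4 .
\end{gathered}
$$

The drifts (13) are triangular. The first is $1-u_0^2$, with relaxation rate 2 at $u_0=1$. Each later one has the form

$$
b_i=-\lambda_iu_0v_i+(\text{a polynomial in earlier variables}), \tag{15}
$$

with $\lambda_i=2p+2$ for $u_p$, $2p$ for $A_p$, and $2p+1$ for $c_p$ and $c_p^*$.

We next show that the deviations $\delta_i=v_i-\bar v_i$ remain small however long the waveguide is. From here on, $O(\epsilon^n)$ means bounded by $M\epsilon^n$ for all $\tau\ge M\ln(1/\epsilon)$, with $M$ independent of $N$, $a$, and $\tau$. For a random quantity the bound refers to each norm $\langle|\cdot|^k\rangle^{1/k}$, and $M$ may depend on $k$.

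The variable $u_0$ has drift $1-u_0^2-\epsilon u_1$ and noise variance at most $4\epsilon^2u_0\,d\tau$. Therefore

$$
\frac{d\langle u_0^k\rangle}{d\tau}\le k[1+2(k-1)\epsilon^2]\langle u_0^{k-1}\rangle-k\langle u_0^{k+1}\rangle .
$$

By Jensen's inequality the damping is superlinear, so $\langle u_0^k\rangle$ is uniformly bounded for $\tau\ge1$. Since $0\le u_p\le u_0$ and $|A_p|,|c_p|\le1$, all $v_i$ are $O(1)$.

For $\delta=u_0-1$, the drift of $\delta^{2k}$ is at most

$$
-2k\delta^{2k}+u_0\left[-2k\delta^{2k}+2k\epsilon|\delta|^{2k-1}+4k(2k-1)\epsilon^2\delta^{2k-2}\right].
$$

The bracket is bounded above by a constant times $\epsilon^{2k}$, so $u_0-1=O(\epsilon)$. Suppose now that all deviations preceding $\delta_i$ are $O(\epsilon^{1/2})$. By Eq. (15) and Hölder's inequality, $\delta_i$ has drift $-\lambda_i\delta_i+O(\epsilon^{1/2})$ and noise amplitude $O(\epsilon^{1/2})$. Integrating this linear equation and applying the Burkholder-Davis-Gundy inequality, we obtain by induction

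$$
\delta_i=O(\epsilon^{1/2})\quad\text{for every }i. \tag{16}
$$

The term $tt^\dagger$ in Eq. (1) is negligible to all orders. With $\Theta={\rm tr}\,tt^\dagger$ we have $0\le A_1-\mathcal A\le\min(1,\Theta)$. Applying Eq. (9) to each column of $t$ gives $\mathcal L\Theta\le-U_0\Theta$, so $\Theta\exp\int_{\tau_0}^\tau u_0\,d\tau'$ is a supermartingale. Take $\tau_0$ to be a large multiple of $\ln(1/\epsilon)$. There $\langle\Theta\rangle\le\langle\rho_1\rangle=O(1/\epsilon)$. By the inequalities of Jensen and Markov, the average of $u_0$ over $[\tau_0,\tau]$ is below $\frac12$ with probability $O(\epsilon^K)$. Hence, for any $K$,

$$
\langle A_1-\mathcal A\rangle\le O(\epsilon^K)+O(1/\epsilon)\,e^{-(\tau-\tau_0)/2}=O(\epsilon^K). \tag{17}
$$

Both $\mathcal A$ and $A_1$ lie in $[0,1]$, so their cumulants agree to all orders.

To prove Eq. (4), we construct a formal stationary solution of the moment equations and then show that the true moments follow it. As is usual for weak noise [5], write $\langle e^{\vartheta\cdot\delta/\epsilon}\rangle=e^{\Phi(\vartheta)/\epsilon}$. Stationarity under the generator (12) reads

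$$
\Big[\sum_i\vartheta_i(b_i+\epsilon\tilde b_i)+\tfrac12\sum_{ij}\vartheta_i\vartheta_jD_{ij}\Big]_{\delta\to\nabla\Phi+\epsilon\nabla}\,1=0, \tag{18}
$$

with the explicit factors $\vartheta$ kept on the left. We seek a formal power series $\Phi=\sum_{j\ge0}\epsilon^j\Phi_j(\vartheta)$ with $\Phi(0)=0$ and $\nabla\Phi_0(0)=0$.

Assign to a monomial $\vartheta^\alpha$ the degree $|\alpha|=\sum_i\alpha_i$, the weight $\sum_i i\alpha_i$, and the rate $\lambda_\alpha=\sum_i\lambda_i\alpha_i\geq1$. At order $\epsilon^j\vartheta^\alpha$, Eq. (18) contains the corresponding coefficient of $\Phi$ multiplied by $-\lambda_\alpha$. By triangularity, the finitely many other coefficients that appear all precede it in the lexicographic order of ($j$, degree, weight). So $\Phi$ exists, is unique, and has coefficients polynomial in $\gamma$.

The formal cumulants of $\delta$ of order $k\geq2$ start at $\epsilon^{k-1}$, and the formal means start at $\epsilon$. Formal moments of degree $|\alpha|$ are therefore of order $\epsilon^{|\alpha|/2}$ or smaller.

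Let $\chi_\alpha(\tau)$ be the true moment $\langle\delta^\alpha\rangle$ minus the formal one, truncated at order $\epsilon^K$. Then $\chi_0=0$ and

$$
\frac{d\chi_\alpha}{d\tau}=-\lambda_\alpha\chi_\alpha+\{\text{same degree, lower weight}\}+\{\text{higher degree}\}+\epsilon\{\text{degree}\ge|\alpha|-2\}+O(\epsilon^K). \tag{19}
$$

Each brace is a finite linear combination of $\chi$'s with bounded coefficients. We claim that for every $n\ge0$,

$$
\chi_\alpha=O(\epsilon^{(|\alpha|+n)/2})+O(\epsilon^K)\quad\text{for all }\alpha .
$$

For $n=0$ this follows from Eq. (16). To pass from $n$ to $n+1$, use induction on the degree and then on the weight. The second brace in Eq. (19) is small enough by the bound for $n$, and so are the terms of degree at least $|\alpha|-1$ in the third. The remaining terms are small enough by the inner induction. Integrating Eq. (19) gives the bound for $n+1$, since the initial value is forgotten within a multiple of $\ln(1/\epsilon)$. Taking $n=2K$ and using Eq. (17) proves Eq. (4).

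We turn to the leading coefficients, which are generated by $\Phi_0$. At $\epsilon=0$ the $u_p$ are noiseless and their drift involves no other variables. By uniqueness, $\Phi_0$ is then independent of the $\vartheta_i$ conjugate to them. The symmetry $c\to e^{i\phi}c$ excludes terms of first order in the $\vartheta_i$ conjugate to $c_p$ and $c_p^*$. We may thus set $u=\sigma$ and $c=0$. What remains of Eq. (18) is a Hamilton-Jacobi equation for the infinitely many $A_p$, which we now solve exactly.

It is simplest in the unnormalized variables $S_p$. Let $\vartheta_p$ be conjugate to $A_p$. Put $\theta_p=\vartheta_p/S_0$ for $p\geq1$, and fix $\theta_0$ by

$$
\zeta\equiv\sum_{p\ge0}\theta_pS_p=0 .
$$

By the chain rule, $\vartheta\cdot dA=\theta\cdot dS$. Treating $X$ now as a scalar variable, write $S(z)=\int d\mu(X)/(X-z)$ and $\varphi(X)=\sum_p\theta_pX^{-p-1}$, so that $\zeta=\int\varphi\,d\mu$. Similarly,

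$$
\sigma(z)=\eta+\int\frac{d\nu(X)}{X-z},\qquad d\nu=\frac{dX}{\pi}\sqrt{\frac{1-\eta^2X}{X-1}},\quad 1<X<\eta^{-2}. \tag{20}
$$

Define

$$
\Delta g=\frac{g(X_1)-g(X_2)}{X_1-X_2},\qquad \mathcal K=X_1X_2-\tfrac12(X_1+X_2),\qquad \mathcal D=w'(X)+2w(X)\partial_X .
$$

The Hamilton-Jacobi equation is $H=0$, where

$$
H=\iint d\mu(X_1)\,d\nu(X_2)\,\mathcal D_1\Delta\varphi-\eta\int d\mu\,\mathcal D\varphi+\iint d\mu\,d\mu\,\mathcal K(\Delta\varphi)^2 \tag{21}
$$

and $\mathcal D_1$ acts on $X_1$. To verify this form, take $\varphi=1/(X-z)$. Then $\Delta\varphi=-\varphi(X_1)\varphi(X_2)$ and $\int d\mu\,\mathcal D\varphi=-(w'S+2wS')$, so the first two terms reproduce the drift $\sigma(w'S+2wS')$. The last term is half the noise variance, which by Eq. (10) at $V=0$ is generated by

$$
dS(z_1)\,dS(z_2)=2\,[\psi^\dagger RY(z_1)Y(z_2)\psi]\,[\psi^\dagger Y(z_1)Y(z_2)\psi]\,dx .
$$

We claim that the solution is

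$$
S_p=\frac{\partial\Lambda}{\partial\theta_p},\qquad \Lambda=-\int d\nu\,\ln(1-\varphi/X). \tag{22}
$$

Equivalently, $d\mu=d\nu/h$ with $h=X-\varphi$. This is the generating function one would obtain if $\psi$ were $Q$ times an independent complex Gaussian vector.

The proof uses one property of $\nu$. For $g$ analytic near its support and with $g(1)=0$,

$$
\iint d\nu\,d\nu\,\Delta g=2\eta\int g\,d\nu . \tag{23}
$$

For $g=(X-1)/(X-z)$ this is the identity $(1-z)(\sigma^2-\eta^2)=2\eta\nu_0$, where $\nu_0=\int d\nu=(1-\eta^2)/2\eta$. The general case follows from Cauchy's formula. We also need three algebraic identities, in which subscripts indicate the argument $X_1$ or $X_2$:

$$
\begin{gathered}
\mathcal D_1\Delta\varphi=\frac{2(w_1\varphi_1'-\mathcal K\Delta\varphi)}{X_1-X_2},\qquad
\frac{(\Delta\varphi)^2}{h_1h_2}=\frac1{h_1h_2}+(1+\Delta\varphi)\,\Delta\frac1h,\\
\mathcal K\,\Delta\frac1h=\Delta\frac wh-\frac{w_1'}{2h_1}-\frac{w_2'}{2h_2}.
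\end{gathered} \tag{24}
$$

Insert these in Eq. (21) and symmetrize the first integral. The terms $\mathcal K\,\Delta\varphi\,\Delta(1/h)$ cancel. With $\mu_0=\int d\mu$ and $\mu_1=\int X\,d\mu$, there remains

$$
\begin{aligned}
H&=\iint d\mu\,d\mu\,\mathcal K+\iint d\nu\,d\nu\,\Delta\frac{w(1+\varphi')}h-\nu_0\int w'\,d\mu-\eta\int d\mu\,\mathcal D\varphi\\
&=\mu_1(\mu_1-\mu_0)-\nu_0(2\mu_1-\mu_0)+\eta\int(2w-w'\varphi)\,d\mu ,
\end{aligned} \tag{25}
$$

where the second line uses Eq. (23). Now $\mu_1=\nu_0+\zeta$ and $2w-w'\varphi=w'h-X$. By Eq. (23) with $g=X-1$, the last term equals $\nu_0^2-\eta\zeta$. Therefore

$$
H=\zeta(\zeta-\mu_0-\eta), \tag{26}
$$

which vanishes on the constraint $\zeta=0$.

For any finite set of small $\vartheta_p$, the implicit function theorem determines $\theta$, because $S_0=2\gamma>0$ at $\theta=0$. On the constraint, $d\Lambda=S\cdot d\theta=-\theta\cdot dS=-\vartheta\cdot dA$. The function $\vartheta\cdot(A-\bar A)+\Lambda$ thus has gradient $A-\bar A$, which vanishes at $\vartheta=0$. By uniqueness this function is $\Phi_0$, as claimed.

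For the Fano factor only $\vartheta_1$ is nonzero. Writing $A$ for $A_1$ and $\theta$ for $\theta_1$, the Legendre transform $J=-\Lambda$ becomes

$$
J(A)=\max_\theta\int d\nu(X)\,\ln\left[1-\theta\,\frac{1-AX}{X^3}\right]. \tag{27}
$$

Indeed, the integral is concave in $\theta$, and it is stationary precisely when $S_1=AS_0$.

For $\eta\to0$ one has $\int d\nu\ln(1-z/X)\to2\sqrt{1-z}-2$. Factorize $X^3+\theta AX-\theta=\prod_{j=1}^3(X-z_j)$, and let $e_1,e_2,e_3$ be the elementary symmetric functions of the $\sqrt{1-z_j}$. The integral in Eq. (27) is then $2e_1-6$. With $C=1-A$,

$$
e_1^2-2e_2=3,\qquad e_2^2-2e_1e_3=3+\theta A,\qquad e_3^2=1-\theta C .
$$

Eliminating $\theta$ gives $C(e_2^2-2e_1e_3-3)+A(e_3^2-1)=0$. Hence $e_1$ is stationary when $Ae_3=Ce_1$, and at that point

$$
\tfrac14(e_1^2-3)^2=3+(C/A)\,e_1^2+A/C .
$$

The positive root is $e_1^2=1+2/(\sqrt C-C)$, which proves Eq. (5).

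The lowest cumulants can now be written down. Expanding Eq. (27) to second order gives

$$
\kappa_{21}=\frac{\bar A_4-2\bar A_1\bar A_3+\bar A_1^2\bar A_2}{2\gamma}=\tfrac12\gamma(1-4\gamma+6\gamma^2).
$$

For the correction to the mean we use the formal stationary solution. In it, covariances involving a $u_p$ are $O(\epsilon^2)$, because $\Phi_0$ does not contribute to them. The first of Eqs. (9) integrates to $\langle u^2\rangle+\epsilon\langle u'\rangle=\sigma^2$, so $\langle u\rangle=\sigma-\epsilon\sigma'/2\sigma+O(\epsilon^2)$. To this order,

$$
\langle u_0\rangle=1-\gamma\epsilon,\qquad\langle u_1\rangle=2\gamma-2\gamma(1-2\gamma)\epsilon .
$$

At $\gamma=\frac14$ the first relation reproduces the known weak-localization correction $\frac14$ to the reflectance [2]. Equation (11) gives

$$
2\langle u_0\rangle\langle1-A_1\rangle=\langle u_1\rangle+\epsilon(2\bar A_2-\bar A_1^2)+O(\epsilon^2).
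$$

We arrive at

$$
\begin{aligned}
\langle\mathcal F\rangle&=1+f\left[2-2\gamma-(1-4\gamma+9\gamma^2)\epsilon+O(\epsilon^2)\right],\\
{\rm var}\,\mathcal F&=f^2\left[2\gamma(1-4\gamma+6\gamma^2)\epsilon+O(\epsilon^2)\right].
\end{aligned} \tag{28}
$$

For $l\ll\xi_{\rm a}\ll\xi$ we expand Eq. (5) as $J(\frac34+v)=\frac{32}3v^2+\frac{64}3v^3+\frac{2336}{27}v^4+\cdots$. Together with Eq. (28), this yields

$$
\begin{aligned}
\langle\mathcal F\rangle&\simeq1+\frac32f-\frac9{16}f\,\frac{\xi_{\rm a}}\xi, &\qquad {\rm var}\,\mathcal F&\simeq\frac3{16}f^2\,\frac{\xi_{\rm a}}\xi,\\
\langle\!\langle\mathcal F^3\rangle\!\rangle&\simeq-\frac{27}{256}f^3\Big(\frac{\xi_{\rm a}}\xi\Big)^2, &\qquad \langle\!\langle\mathcal F^4\rangle\!\rangle&\simeq\frac9{512}f^4\Big(\frac{\xi_{\rm a}}\xi\Big)^3 .
\end{aligned} \tag{29}
$$

The Fano factor is therefore self-averaging. By Eq. (4), its standardized fluctuations become Gaussian as $\xi_{\rm a}/\xi\to0$, in the diffusive and localized regimes alike.

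The simulation of Ref. [4] with $N=50$ and $\xi_{\rm a}/l=6.75$ corresponds to $\epsilon\approx0.133$ and $\gamma\approx0.249$. For these values Eq. (28) predicts $\langle\mathcal F\rangle\approx1+1.43f$ and ${\rm var}\,\mathcal F\approx0.025f^2$. At fixed $\xi_{\rm a}/l$, both the shift of the mean and the variance decay as $1/N$. This agrees with the trends described there, although we have not compared with the individual data points.

It remains to prove Eq. (6). We use the known limit of the reflection eigenvalues $R_n$ for $L\to\infty$ [6,7]: the variables $y_n=R_n/(1-R_n)$ have the Laguerre density $\propto\prod_{m<n}|y_m-y_n|\prod_ne^{-ay_n}$. A shift of all variables shows that $y_{\min}$ is exponential with rate $aN$ [8]. It contributes $aNe^{aN}E_1(aN)$ to the average of $\rho_1=\sum_n(1+y_n)^{-1}$.

The other $N-1$ variables lie at distances $d_n$ above $y_{\min}$, with density $\propto\prod_{m<n}|d_m-d_n|\prod_nd_ne^{-ad_n}$. Applying $\sum_n\partial/\partial d_n$ to this density and integrating gives $\langle\sum_n1/d_n\rangle=a(N-1)$. In the limit $L\to\infty$, therefore,

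$$
0\le\langle\rho_1\rangle-aNe^{aN}E_1(aN)\le aN,\qquad
\langle\rho_1^2+\rho_2\rangle=2a\langle N-\rho_1\rangle\le2aN. \tag{30}
$$

The second relation expresses the stationarity of $\langle U_0\rangle$ in Eq. (9).

An upper bound on $A_1$ is simply $A_1\le\rho_1$. For a lower bound, the Cauchy-Schwarz inequality gives $|c_1|^2\le A_1(A_1-A_2)\le A_1^2$. The last two terms of Eq. (11) then sum to at least $-2A_1$. Using also $A_2\le\rho_2$, we find

$$
\frac{d\langle A_1\rangle}{dx}\ge2\langle\rho_1\rangle-2\langle A_1\rangle-3\langle\rho_1^2+\rho_2\rangle . \tag{31}
$$

Every limit point of $\langle A_1\rangle$ thus lies between $\langle\rho_1\rangle-3aN$ and $\langle\rho_1\rangle$. Since $\langle\Theta\rangle\le Ne^{-ax}\to0$, the same holds for $\langle\mathcal A\rangle$, and Eq. (6) follows from Eq. (30).

Because $aN=N\xi^2/[2(N+1)\xi_{\rm a}^2]$, a long waveguide with $N\gg1$ and $\xi\ll\xi_{\rm a}$ has

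$$
\langle\mathcal F\rangle-1\simeq2f\,(\xi/\xi_{\rm a})^2\ln(\xi_{\rm a}/\xi). \tag{32}
$$

To logarithmic accuracy, the mean excess noise is that of the single most strongly absorbed reflection channel. Schomerus [9] observed a related effect numerically in lossless waveguides, where the dominant transmission channel is closely aligned with the channel of longest delay time.

In summary, for $\xi_{\rm a}\ll\xi$ the insensitivity to localization found in Ref. [4] extends from the leading term of the mean Fano factor to every term in the expansion of every cumulant. The leading cumulants are generated by the elementary function (5). For $\xi\ll\xi_{\rm a}$ the insensitivity is lost, and the excess noise vanishes according to Eq. (32). The expansion (4) is asymptotic, so it does not determine the exponentially small tails of the distribution. These tails, and the full crossover at $\xi_{\rm a}\simeq\xi$, remain open.

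[1] M. Patra and C. W. J. Beenakker, Phys. Rev. A **60**, 4059 (1999).

[2] P. W. Brouwer, Phys. Rev. B **57**, 10526 (1998). The method of moment equations goes back to P. A. Mello and A. D. Stone, Phys. Rev. B **44**, 3559 (1991).

[3] C. W. J. Beenakker and M. Patra, Mod. Phys. Lett. B **13**, 337 (1999).

[4] C. W. J. Beenakker, M. Patra, and P. W. Brouwer, Phys. Rev. A **61**, 051801(R) (2000).

[5] N. G. van Kampen, *Stochastic Processes in Physics and Chemistry* (North-Holland, 1981); M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1984).

[6] C. W. J. Beenakker, J. C. J. Paasschens, and P. W. Brouwer, Phys. Rev. Lett. **76**, 1368 (1996).

[7] N. A. Bruce and J. T. Chalker, J. Phys. A **29**, 3761 (1996).

[8] A. Edelman, Linear Algebra Appl. **159**, 55 (1991).

[9] H. Schomerus, Phys. Rev. E **64**, 026606 (2001).
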